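\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Comparison by sections and projections]{The Busemann--Petty and Shephard problems in arbitrary combination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
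We determine which inequalities between intrinsic volumes of the central sections and of the projections of two origin-symmetric convex bodies force an inequality between a given intrinsic volume of the bodies. The hypotheses may be combined arbitrarily and may involve subspaces of any dimensions. The only valid implications come from inclusion, from Kubota's formula, and from the Busemann--Petty theorem for sections of dimension two and three.

This settles the simultaneous Busemann--Petty and Shephard problem, recently solved by Zvavitch for hyperplanes, for all dimensions of the sections and projections. The proof uses rapidly oscillating perturbations, which move different groups of these quantities independently.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{comparison problem} asks whether a convex body with smaller sections or smaller projections than another one is itself smaller. In this article, $n\geq 3$, and convex bodies in $\R^n$ are origin-symmetric and have interior points. We write $V_i$ for the $i$-th intrinsic volume, $\Gr_k(E)$ for the Grassmannian of $k$-dimensional subspaces of $E$, and $K|E$ for the orthogonal projection of $K$ onto $E$ (see \cite{Gardner2006,Schneider2014} for background). For $1\leq i\leq k\leq n-1$, two bodies $K$ and $L$ may satisfy
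\begin{align}
V_i(K\cap E)&\leq V_i(L\cap E)\qquad\text{for all }E\in\Gr_k(\R^n),\tag{$\mathrm S_{i,k}$}\\
V_i(K|E)&\leq V_i(L|E)\qquad\text{for all }E\in\Gr_k(\R^n).\tag{$\mathrm P_{i,k}$}
\end{align}
Given a family of these hypotheses and an index $1\leq l\leq n$, does it follow that $V_l(K)\leq V_l(L)$?

The best known instance is the problem of Busemann and Petty~\cite{BP1956}, where the hypothesis is $(\mathrm S_{n-1,n-1})$ and $l=n$. Its answer is affirmative exactly for $n\leq 4$ (see \cite{Gardner1994,GKS1999,Zhang1999}). For sections of arbitrary dimension $k$, Bourgain and Zhang found counterexamples whenever $k\geq4$, and the last open cases were recently resolved by Lin, Liu, and Xiong.

\begin{thm}[\cite{BZ1999,Gardner1994,LLX2026,Zhang1999}]\label{thm:BP}
Let $1\leq k\leq n-1$. The hypothesis $(\mathrm S_{k,k})$ implies $V_n(K)\leq V_n(L)$ if and only if $k\leq 3$.
\end{thm}

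For projections, the corresponding question goes back to Shephard~\cite{Shephard1964}. Petty~\cite{Petty1967} and Schneider~\cite{Schneider1967} showed that $(\mathrm P_{n-1,n-1})$ does not imply the volume inequality, and Goodey and Zhang~\cite{GZ1998} extended this to $(\mathrm P_{k,k})$ for every $k\geq 2$. K\"onig and Koldobsky~\cite{KK2019} disproved the surface area version of the Busemann--Petty problem for $n\geq 14$. More recently, it was shown in \cite{Quermass2026} that comparing one fixed quermassintegral of the central sections, even in all admissible dimensions, does not compare that quermassintegral of the bodies.

A counterexample to one of these problems need not be a counterexample to another. For instance, the smaller body in a Busemann--Petty counterexample may be the Euclidean ball only if it is the one with the larger sections, while in a Shephard counterexample the body with the larger projections is never a ball. It is therefore natural to impose section and projection hypotheses together. For hyperplanes, this was done by Zvavitch.

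\begin{thm}[\cite{Zvavitch2026}]\label{thm:Zvavitch}
For $n\geq 5$, there are convex bodies of revolution $K$ and $L$ that satisfy $(\mathrm S_{n-1,n-1})$ and $(\mathrm P_{n-1,n-1})$ strictly, while $V_n(K)>V_n(L)$.
\end{thm}

His proof rests on explicit estimates for the two hyperplane kernels near a cylinder. It does not address, for example, whether hyperplane sections together with two-dimensional projections control the volume. Our main result treats all hypotheses at once.

\begin{thmintro}\label{thm:main}
For every $1\leq l\leq n$, there are convex bodies $K,L\subseteq\R^n$ of class $C^\infty_+$ with $V_l(K)>V_l(L)$ such that, for all $1\leq i\leq k$ with $k\geq2$ and all $E\in\Gr_k(\R^n)$,
\begin{enumerate}
\item[(a)] $V_i(K|E)<V_i(L|E)$ if $i\neq l$;
\item[(b)] $V_i(K\cap E)<V_i(L\cap E)$ if $k\leq n-1$, except when $l=n$ and $i=k\leq 3$.
\end{enumerate}
\end{thmintro}

Thus, for $n\geq5$, a single pair of bodies refutes the Busemann--Petty problem for all $k\geq 4$ and the Shephard problem for all $k\geq2$. Moreover, the body of larger volume has smaller surface area and mean width, and so do all its central sections and projections of dimension at least two. None of the exceptions in Theorem~\ref{thm:main} can be removed, so the question above is answered completely.

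\begin{corintro}\label{cor:classification}
A family of hypotheses $(\mathrm S_{i,k})$ and $(\mathrm P_{i,k})$ implies $V_l(K)\leq V_l(L)$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] it contains $(\mathrm S_{1,1})$ or $(\mathrm P_{1,1})$;
\item[(ii)] it contains $(\mathrm P_{l,k})$ for some $k$;
\item[(iii)] $l=n$, and it contains $(\mathrm S_{2,2})$ or $(\mathrm S_{3,3})$.
\end{enumerate}
\end{corintro}

In particular, a combination of hypotheses suffices only if one of its members already does. Our examples come from a probabilistic perturbation argument. Unlike those in Theorem~\ref{thm:Zvavitch}, they are not bodies of revolution, and we obtain no lower bound for $V_l(K)/V_l(L)$ other than~$1$.

\subsection*{Decoupling}

We treat sections and projections together by considering projections of sections. Call $\tau=(i,D,E)$ \emph{admissible} if $D\subseteq E\subseteq\R^n$ are subspaces, $\dim D\geq2$, and $1\leq i\leq\dim D$. We set
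\[
W_\tau(K)=V_i\big((K\cap E)|D\big)
\]
and call $\dim E-i$ the \emph{defect} of $\tau$. The quantities in $(\mathrm S_{i,k})$ have defect $k-i$, those in $(\mathrm P_{i,k})$ have defect $n-i$, and $V_l(K)$ has defect $n-l$. Quantities of different defects turn out to be unrelated.

\begin{thmintro}\label{thm:signs}
Let $\sigma_0,\dots,\sigma_{n-1}\in\{-1,1\}$. Arbitrarily close to every convex body, there are bodies $K$ and $L$ of class $C^\infty_+$ such that $W_\tau(K)-W_\tau(L)$ has the sign $\sigma_j$ for every $j$ and every admissible $\tau$ of defect $j$.
\end{thmintro}

To see where the defect comes from, perturb the boundary of a smooth body by an oscillation of wavelength $\eps$ and amplitude of order $\eps^2$. A projection with $j$-dimensional kernel picks the highest point of the oscillation along that kernel. On average, the resulting gain is a polynomial of degree at most $j+1$ in the amplitude. A resonance among $r+1$ waves lets us choose its term of degree $r+1$ freely, without changing the other terms.

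Adding corrugations, and writing a metric as a sum of squares of differentials, are ideas of Nash~\cite{Nash1954}. The averaged problem below is a cell problem in the sense of homogenization theory.

\subsection*{Quantities of equal defect}

After this decoupling, only the sections with the same defect as $V_l$ remain. We handle them by a first variation, as in the approach to the Busemann--Petty problem initiated by Lutwak~\cite{Lutwak1988}. For $l=n$, we vary a cylinder. The use of cylinders is due to Giannopoulos~\cite{Giannopoulos1990}, and our variation is a variant of the one in \cite{Zvavitch2026}. For $2\leq l\leq n-1$, we vary a long ellipsoid of revolution and obtain an infinitesimal counterpart of the result in \cite{Quermass2026}. The proof of Theorem~\ref{thm:main} does not depend on these papers.

\subsection*{Organization of the article}

Section~\ref{sec:oscillation} computes the effect of an oscillating perturbation on $W_\tau$. In Section~\ref{sec:prescribing}, we describe a large space of attainable effects and prove Theorem~\ref{thm:signs}. Section~\ref{sec:equal} deals with quantities of equal defect and contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:classification}. An equidistribution lemma is proved in the appendix.

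\section{Oscillating perturbations}\label{sec:oscillation}

In this section and the next, we fix a convex body $K_0$ of class $C^\infty_+$, that is, with smooth boundary of positive Gauss curvature. Let $p=\|\cdot\|_{K_0}$ and $M=\partial K_0$. Functions on $M$ are identified with their $0$-homogeneous extensions to $\R^n\setminus\{0\}$. For $x\in M$, the Hessian of $p$ restricts to a positive definite quadratic form $Q_x$ on the tangent space $T_x=\nabla p(x)^\perp$. We work on the compact space
\[
\X=\{(x,N): x\in M,\ N\text{ is a linear subspace of }T_x\},
\]
which is a finite disjoint union of manifolds. The constants $c,C>0$ never depend on $\tau$ or $\eps$.

\subsection{Projections of sections}

Let $\tau=(i,D,E)$ be admissible, and let $\rho_K$ denote the radial function of $K$. Kubota's formula in $D$ (cf.~\cite[Sec.~5.3]{Schneider2014}) and polar coordinates give
\begin{equation}\label{eq:Kubota}
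W_\tau(K)=c_{i,\dim D}\int \rho_{(K\cap E)|F}(u)^i\,d(F,u).
\end{equation}
Here we integrate over pairs of a subspace $F\in\Gr_i(D)$ and a unit vector $u\in F$, with respect to the invariant probability measure. Writing $N=E\cap F^\perp$, we have
\begin{equation}\label{eq:radial}
\rho_{(K\cap E)|F}(u)=\max_{w\in N}\|u+w\|_K^{-1}.
\end{equation}

The Hessian of $p$ is positive definite on $N$ at every point of $u+N$. Hence $p$ has a unique minimizer on $u+N$, which depends smoothly on $(E,F,u)$. Let $x=x(E,F,u)\in M\cap E$ be its positive multiple in $M$. Then
\[
N\subseteq T_x\qquad\text{and}\qquad x|F=\rho_{(K_0\cap E)|F}(u)\,u.
\]

\begin{defi}\label{def:mu}
We denote by $\mu_\tau$ the probability measure on $\X$ obtained by normalizing $\rho_{(K_0\cap E)|F}(u)^i\,d(F,u)$ and taking its image under $(F,u)\mapsto(x(E,F,u),N)$.
\end{defi}

Under $\mu_\tau$, the dimension of $N$ equals the defect of $\tau$. The admissible triples form finitely many orbits of $\mathrm O(n)$. On each orbit, $\tau\mapsto\int\Phi\,d\mu_\tau$ is continuous for every $\Phi\in C(\X)$. The assumption $\dim D\geq2$ is needed for the following estimate.

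\begin{lem}\label{lem:small}
For all admissible $\tau$, $x_0\in M$, and $r>0$,
\[
\mu_\tau\{(x,N):|x-x_0|\leq r\}\leq Cr.
\]
\end{lem}

\begin{proof}
The normalized densities in Definition~\ref{def:mu} are uniformly bounded, so it suffices to estimate the invariant measure of the corresponding pairs $(F,u)$.

If $i\geq2$, fix $F$. Then $u$ is the normalization of $x|F$, a vector of length at least $c$. So $u$ is confined to a set of diameter at most $Cr$ in the unit sphere of $F$.

If $i=1$, then $u$ is uniformly distributed on the unit sphere of $D$. Since $E\cap u^\perp\subseteq T_x$, it is the normalization of $\nabla p(x)|E$. This vector has length at least $c$, because $\pair{\nabla p(x)}{x}=1$ and $x\in E$. Again $u$ is confined to a set of diameter at most $Cr$.

In both cases the sphere has dimension at least one, and the claim follows.
\end{proof}

\subsection{The leading term}

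Let $\T^d=(\R/2\pi\mathbb Z)^d$, with Haar probability measure $dy$. Fix a smooth even map $\Psi:M\to\R^d$ and a smooth function $G:M\times\T^d\to\R$ that is even in its first argument.

We call a smooth even map $\Theta:M\to\R^d$ \emph{$\eps$-slow} if its first derivatives are bounded by $\eps^{-3/4}$ and its second derivatives by $\eps^{-3/2}$. For such a map, put
\[
Y=\eps^{-1}\Psi+\Theta\qquad\text{and}\qquad g(x)=\eps^2G(x,Y(x)),
\]
and let $K_g$ be the body with gauge function $p/(1+g)$.

By the chain rule, $\|g\|_{C^2}\leq C_0\|G\|_{C^2}+o(1)$ as $\eps\to0$, where $C_0$ depends only on $K_0$ and $\Psi$. Consequently, if $\|G\|_{C^2}$ is below a threshold depending only on $K_0$ and $\Psi$, the following two statements hold:
\begin{itemize}
\item for small $\eps$, the body $K_g$ is convex and of class $C^\infty_+$;
\item the Hessian of $w\mapsto G(x,y+d\Psi_x w)$ on $T_x$ always lies between $-\frac12Q_x$ and $\frac12Q_x$.
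\end{itemize}
In this case we say that $G$ is \emph{small}. Define a continuous function on $\X\times\T^d$ by
\[
G^*(x,N,y)=\max_{w\in N}\Big(G(x,y+d\Psi_xw)-\tfrac12Q_x(w)\Big).
\]

\begin{lem}\label{lem:leading}
Let $G$ be small. As $\eps\to0$,
\[
\frac{W_\tau(K_g)}{W_\tau(K_0)}=1+i\eps^2\int_\X G^*(x,N,Y(x))\,d\mu_\tau(x,N)+o(\eps^2),
\]
uniformly over all admissible $\tau=(i,D,E)$ and all $\eps$-slow $\Theta$.
\end{lem}

\begin{proof}
Let $x=x(E,F,u)$. By \eqref{eq:radial} and homogeneity,
\begin{equation}\label{eq:ratio}
\frac{\rho_{(K_g\cap E)|F}(u)}{\rho_{(K_0\cap E)|F}(u)}=\max_{w\in N}\frac{1+g(x+w)}{p(x+w)}.
\end{equation}
We have $|g|\leq C\eps^2$, and $p(x+w)\geq1+c\min\{|w|^2,1\}$ for $w\in T_x$. Comparing with $w=0$ shows that the maximum is attained where $|w|\leq C\eps$. Likewise, the maximum defining $G^*$ is attained where $|w|\leq C$.

For $w\in T_x$ with $|w|\leq C$, Taylor's formula gives
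\begin{align*}
p(x+\eps w)&=1+\tfrac12\eps^2Q_x(w)+O(\eps^3),\\
Y(x+\eps w)&=Y(x)+d\Psi_xw+O(\eps^{1/4}).
\end{align*}
Thus \eqref{eq:ratio} equals $1+\eps^2G^*(x,N,Y(x))+o(\eps^2)$, uniformly in all parameters. Inserting this into \eqref{eq:Kubota} yields the assertion.
\end{proof}

The purpose of $\Theta$ is to make $Y$ equidistributed with respect to all the measures $\mu_\tau$ simultaneously. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:equi}
Let $H_1,H_2\in C(\X\times\T^d)$ and $\gamma>0$. For every sufficiently small $\eps>0$, there is an $\eps$-slow $\Theta$ such that, for $H\in\{H_1,H_2\}$ and all admissible $\tau$,
\[
\bigg|\int_\X H(x,N,Y(x))\,d\mu_\tau-\int_\X\int_{\T^d}H(x,N,y)\,dy\,d\mu_\tau\bigg|\leq\gamma.
\]
\end{lem}

\section{Prescribing the first variation}\label{sec:prescribing}

By Lemmas~\ref{lem:leading} and~\ref{lem:equi}, the effect of the perturbation is described by the function
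\[
\overline G(x,N)=\int_{\T^d}G^*(x,N,y)\,dy.
\]
We now compute it, and then choose $G$ so as to obtain a prescribed effect. We will twice use the Cauchy--Binet expansion
\begin{equation}\label{eq:CB}
\det\Big(I+\sum_\alpha a_\alpha\,\xi_\alpha\otimes\xi_\alpha\Big)=\sum_{A}\Big(\prod_{\alpha\in A}a_\alpha\Big)\Big|\bigwedge_{\alpha\in A}\xi_\alpha\Big|^2,
\end{equation}
in which $A$ runs over all subsets of the index set.

\subsection{The cell problem}

Fix $(x,N)\in\X$ with $\dim N=j$, and suppress $x$ in the notation. Identify $N$ with $\R^j$ by means of a $Q_x$-orthonormal basis, and let $J:\R^j\to\R^d$ be the restriction of $d\Psi_x$ to $N$.

\begin{lem}\label{lem:cell}
If $G$ is small, then
\[
\overline G(x,N)=\int_0^1\int_{\T^d}G(y)\det\big(I-tJ^{\top}\nabla^2G(y)J\big)\,dy\,dt.
\]
\end{lem}

\begin{proof}
For $0\leq t\leq1$, the function $w\mapsto tG(y+Jw)-\frac12|w|^2$ is strongly concave. Its unique maximizer $w_t(y)$ is smooth in $(t,y)$ and is characterized by
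\[
w=tJ^\top\nabla G(y+Jw).
\]
The maximum vanishes at $t=0$, and its derivative in $t$ is $G(y+Jw_t(y))$.

By the characterization of $w_t$, the map $y\mapsto y+Jw_t(y)$ is a diffeomorphism of $\T^d$ with inverse $y\mapsto y-tJJ^\top\nabla G(y)$. The Jacobian of the inverse is
\[
\det(I-tJJ^\top\nabla^2G)=\det(I-tJ^\top\nabla^2G\,J)>0.
\]
A change of variables and integration in $t$ complete the proof.
\end{proof}

\subsection{Attainable variations}

For smooth even functions $\psi_1,\dots,\psi_r$ on $M$, we define a function on $\X$ by
\[
[\psi_1,\dots,\psi_r](x,N)=\big|(d\psi_1\wedge\dots\wedge d\psi_r)|_N\big|^2,
\]
where the norm is induced by $Q_x$. It equals $1$ if $r=0$, and it vanishes where $\dim N<r$.

\begin{defi}
Let $\PP(K_0)\subseteq C(\X)$ be the linear span of the functions $f(x)[\psi_1,\dots,\psi_r](x,N)$, where $0\leq r\leq n-1$ and $f,\psi_1,\dots,\psi_r$ are smooth and even.
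\end{defi}

\begin{lem}\label{lem:contains}
The space $\PP(K_0)$ contains every function of $\dim N$, as well as the function $q(x,N)=\big|dx_n|_N\big|^2$.
\end{lem}

\begin{proof}
Every smooth field of quadratic forms on $M$ that is invariant under $x\mapsto-x$ is a finite sum $\sum_\alpha f_\alpha(d\psi_\alpha)^2$ with smooth even $f_\alpha$ and $\psi_\alpha$. Indeed, this follows from polarization in local coordinates on the compact manifold $M/\{\pm1\}$ and a partition of unity.

For the field $(dx_n)^2$, restricting to $N$ and taking the trace gives $q=\sum_\alpha f_\alpha[\psi_\alpha]$. For the field $Q$, identity \eqref{eq:CB} gives
\[
(1+t)^{\dim N}=\sum_At^{|A|}\Big(\prod_{\alpha\in A}f_\alpha\Big)\big[(\psi_\alpha)_{\alpha\in A}\big].
\]
Hence $\binom{\dim N}{r}$ belongs to $\PP(K_0)$ for $0\leq r\leq n-1$. These binomial coefficients span all functions of $\dim N\in\{0,\dots,n-1\}$.
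\end{proof}

\begin{prop}\label{prop:resonance}
For every $\Phi\in\PP(K_0)$, there are $d$, $\Psi$, small functions $G_+$ and $G_-$, and a number $\eta>0$ such that
\[
\overline G_+-\overline G_-=\eta^n\Phi.
\]
\end{prop}

\begin{proof}
Write $\Phi=\sum_bf_b[\psi_{b,1},\dots,\psi_{b,r_b}]$. Let $d=\sum_br_b$ and $\Psi=(\psi_{b,s})$, and denote the coordinates on $\T^d$ by $y_{b,s}$. We set
\[
G_\pm(x,y)=\sum_b\bigg(\eta\sum_{s=1}^{r_b}\cos y_{b,s}\pm2^{r_b-1}\eta^{n-r_b}f_b(x)\cos\Big(\sum_{s=1}^{r_b}y_{b,s}\Big)\bigg).
\]
Since $r_b\leq n-1$, these functions are small when $\eta$ is small.

Both have the form $\sum_\alpha a_\alpha\cos\pair{z_\alpha}{y}$, where $\alpha=(b,s)$ and $0\leq s\leq r_b$. The vectors $z_{b,s}$ with $s\geq1$ form the standard basis of $\R^d$, and
\begin{equation}\label{eq:relation}
z_{b,0}=z_{b,1}+\dots+z_{b,r_b}.
\end{equation}
Only the coefficients $a_{b,0}$ depend on the sign $\pm$. We refer to the indices with a fixed $b$ as a block.

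Put $\xi_\alpha=J^\top z_\alpha$ and $c_\alpha(y)=\cos\pair{z_\alpha}{y}$. By Lemma~\ref{lem:cell} and \eqref{eq:CB},
\begin{equation}\label{eq:expansion}
\overline G_\pm=\sum_{\beta}\sum_A\frac{a_\beta\prod_{\alpha\in A}a_\alpha}{|A|+1}\,\Big|\bigwedge_{\alpha\in A}\xi_\alpha\Big|^2\int_{\T^d}c_\beta\prod_{\alpha\in A}c_\alpha\,dy.
\end{equation}
A term can be nonzero only if the $z_\alpha$, $\alpha\in A$, are linearly independent and $z_\beta=\sum_{\alpha\in A}\pm z_\alpha$ for some choice of signs. There are two cases.

If $\beta\in A$, then independence forces $A=\{\beta\}$. The term contains $a_\beta^2$, so it is the same for $G_+$ and $G_-$.

Now let $\beta\notin A$. All linear relations among the $z_\alpha$ are generated by \eqref{eq:relation}, so $A\cup\{\beta\}$ is a union of blocks. By independence, it is a single block $b$. For each of the $r_b+1$ choices of $\beta$ in this block, the squared norm in \eqref{eq:expansion} equals $[\psi_{b,1},\dots,\psi_{b,r_b}]$, and the integral equals $2^{-r_b}$. This includes the cases $r_b=0$ and $r_b=1$. The block therefore contributes
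\[
2^{-r_b}\Big(\prod_{s=0}^{r_b}a_{b,s}\Big)[\psi_{b,1},\dots,\psi_{b,r_b}]=\pm\tfrac12\eta^nf_b[\psi_{b,1},\dots,\psi_{b,r_b}].
\]
Summing over $b$ and subtracting proves the proposition.
\end{proof}

\begin{thm}\label{thm:realization}
Let $\Phi\in\PP(K_0)$ and $\delta>0$. There are convex bodies $K$ and $L$ of class $C^\infty_+$, within Hausdorff distance $\delta$ of $K_0$, such that $W_\tau(K)-W_\tau(L)$ has the sign of $\int\Phi\,d\mu_\tau$ for every admissible $\tau$ with $|\int\Phi\,d\mu_\tau|\geq\delta$.
\end{thm}

\begin{proof}
Take $\Psi$, $G_\pm$, and $\eta$ from Proposition~\ref{prop:resonance}. For small $\eps$, choose $\Theta$ according to Lemma~\ref{lem:equi}, applied to $G_+^*$ and $G_-^*$ with $\gamma=\delta\eta^n/4$. Let $K$ and $L$ be the perturbations of $K_0$ defined by $G_+$ and $G_-$, respectively. By Lemma~\ref{lem:leading},
\[
\bigg|\frac{W_\tau(K)-W_\tau(L)}{i\eps^2\eta^nW_\tau(K_0)}-\int\Phi\,d\mu_\tau\bigg|\leq\frac\delta2+o(1),
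\]
uniformly in $\tau$. Both bodies tend to $K_0$ as $\eps\to0$, so any sufficiently small $\eps$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Approximate the given body by a body $K_0$ of class $C^\infty_+$. By Lemma~\ref{lem:contains}, the function $\Phi(x,N)=\sigma_{\dim N}$ belongs to $\PP(K_0)$. If $\tau$ has defect $j$, then $\int\Phi\,d\mu_\tau=\sigma_j$. Now apply Theorem~\ref{thm:realization}.
\end{proof}

\section{Comparisons of equal defect}\label{sec:equal}

It remains to separate $V_l$ from the sections that have the same defect. We write $\mu_{i,E}$ for $\mu_{(i,E,E)}$, so that $\mu_{l,\R^n}$ is the measure associated with $V_l$.

\subsection{The volume}

The measure $\mu_{k,E}$, for $k=\dim E$, is the cone probability measure of $K_0\cap E$, with $N=\{0\}$. In other words, it is proportional to $\rho_{K_0}(u)^k\,du$ on the unit sphere of $E$.

\begin{lem}\label{lem:cylinder}
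Let $n\geq5$. There are a body $K_0$ of class $C^\infty_+$ and a smooth even function $f$ such that $\int f\,d\mu_{n,\R^n}>0$, while $\int f\,d\mu_{k,E}<0$ for all $E\in\Gr_k(\R^n)$ with $4\leq k\leq n-1$.
\end{lem}

\begin{proof}
These integrals depend continuously on $E$, on $\rho_{K_0}$, and on $f$. By compactness and approximation, it suffices to find a continuous even $f$ for the cylinder $Z=B^{n-1}\times[-1,1]$. We take $f(x)=\psi(|x_n|)$ on $\partial Z$, with $\psi\in C[0,1]$ to be chosen.

If $E\subseteq e_n^\perp$, the integral equals $\psi(0)$. Otherwise, $E$ is the orthogonal sum of $E\cap e_n^\perp$ and the line spanned by some $e_n+v$ with $v\perp e_n$. With $s=|v|$, the section $Z\cap E$ is a linear image of
\[
\{(y,t)\in\R^{k-1}\times\R:|y|^2+s^2t^2\leq1,\ |t|\leq1\},
\]
where $t=x_n$. Integrating over the lateral surface and the two ends shows that the integral of $f$ is a positive multiple of
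\[
I_k(\psi,s)=(k-1)\int_0^1\psi(t)(1-s^2t^2)_+^{\frac{k-3}2}\,dt+\psi(1)(1-s^2)_+^{\frac{k-1}2}.
\]
The case $E=\R^n$ corresponds to $k=n$ and $s=0$.

Choose $\psi_1\in C[0,1]$ such that
\[
\psi_1<0\text{ on }[0,\tfrac12],\qquad\int_0^1\psi_1(t)\,dt=1,\qquad\psi_1(1)=\tfrac32-n.
\]
Then $I_k(\psi_1,0)=k-n+\frac12$. Thus $I_n(\psi_1,0)>0$, and there is $s_0>0$ such that $I_k(\psi_1,s)<0$ for $4\leq k\leq n-1$ and $s\in[0,s_0]\cup[2,\infty)$.

Next, let $\psi_0(t)=-\sin2\pi t$. It vanishes at $0$ and $1$, and $I_k(\psi_0,0)=0$. Its primitive $\int_0^t\psi_0$ is negative on $(0,1)$ and zero at both endpoints. For $k\geq4$ and $s>0$, the weight in $I_k$ is absolutely continuous, nonincreasing, and nonconstant. Integration by parts therefore gives $I_k(\psi_0,s)<0$.

By compactness of $[s_0,2]$, the function $\psi=\psi_1+\Lambda\psi_0$ has all the required properties when $\Lambda$ is large.
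\end{proof}

\subsection{Intermediate intrinsic volumes}

For $l<n$, we use a variation that also depends on $N$.

\begin{lem}\label{lem:needle}
Let $2\leq l\leq n-1$ and $j=n-l$. There are an ellipsoid $K_0$ and a function $\Phi\in\PP(K_0)$ such that $\int\Phi\,d\mu_{l,\R^n}>0$, while $\int\Phi\,d\mu_{i,E}<0$ for all $1\leq i\leq l-1$ and $E\in\Gr_{i+j}(\R^n)$.
\end{lem}

\begin{proof}
For $0<\theta<1$, let $K_0$ be the ellipsoid with $p(x)^2=|x|^2-\theta x_n^2$. Then $Q_x(w)=|w|^2-\theta w_n^2$ on $T_x$. If $\beta$ denotes the squared length of the projection of $e_n$ onto $N$, the function $q$ of Lemma~\ref{lem:contains} is
\[
q(x,N)=\frac{\beta}{1-\theta\beta}.
\]

We first compute its mean. Let $1\leq i\leq l$ and $E\in\Gr_{i+j}(\R^n)$, and let $s$ be the length of the projection of $e_n$ onto $E$. For uniformly distributed $F\in\Gr_i(E)$ and $N=E\cap F^\perp$, we have $\beta=s^2(1-B)$, where $B$ has the beta distribution with parameters $(\frac i2,\frac j2)$.

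One semiaxis of $K_0\cap E$ has length $(1-\theta s^2)^{-1/2}$, and the others have length $1$. Hence $V_i((K_0\cap E)|F)$ is $\sqrt{(1-\theta\beta)/(1-\theta s^2)}$ times the volume of the $i$-dimensional unit ball. It follows that
\[
\int q\,d\mu_{i,E}=m_i(\theta,s):=\frac{\EE\,[\beta(1-\theta\beta)^{-1/2}]}{\EE\,[(1-\theta\beta)^{1/2}]}.
\]
This expression is nondecreasing in $\theta$ and in $s$. By monotone convergence,
\begin{equation}\label{eq:limit}
\lim_{\theta,s\uparrow1}m_i(\theta,s)=\frac{\EE\,[(1-B)B^{-1/2}]}{\EE\,[B^{1/2}]}=\frac{j}{i-1},
\end{equation}
where $j/0$ is read as $\infty$.

Fix $\lambda$ with $\frac j{l-1}<\lambda<\frac j{l-2}$. By \eqref{eq:limit}, there is $s_0\in(0,1)$ such that $m_i(\theta,s)>\lambda$ whenever $i\leq l-1$ and $\theta,s\geq s_0$. Let $R=s_0/\sqrt{1-s_0^2}$, and let $\chi:\R\to[0,1]$ be a smooth even function that equals $1$ on $[-R,R]$ and vanishes outside $[-2R,2R]$. For $\theta\geq s_0$, define
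\[
\Phi(x,N)=\lambda-q(x,N)-2\lambda\chi(x_n),\qquad(x,N)\in\X.
\]
This function belongs to $\PP(K_0)$ by Lemma~\ref{lem:contains}.

Let $i\leq l-1$. If $s\geq s_0$, then $\int\Phi\,d\mu_{i,E}\leq\lambda-m_i(\theta,s)<0$. If $s\leq s_0$, then every $x\in K_0\cap E$ satisfies
\[
x_n^2\leq s_0^2|x|^2\leq s_0^2(1+x_n^2).
\]
Thus $|x_n|\leq R$, and $\int\Phi\,d\mu_{i,E}\leq-\lambda$.

On the other hand, \eqref{eq:limit} and monotonicity give
\[
\int\Phi\,d\mu_{l,\R^n}\geq\lambda-\frac j{l-1}-2\lambda\,\mu_{l,\R^n}\{|x_n|\leq2R\}.
\]
So it suffices to show that the last measure tends to zero as $\theta\uparrow1$.

Fix $F\in\Gr_l(\R^n)$ with $\beta<1$, which holds almost surely. Let $H$ be the orthogonal complement of $N=F^\perp$ with respect to the quadratic form $p^2$. The projection onto $F$ maps $K_0\cap H$ bijectively onto $K_0|F$. Therefore, conditionally on $F$, the point $x$ is distributed according to the cone measure of the ellipsoid $K_0\cap H$.

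It follows that $x_n$ is distributed as $Xu_1$, where $u$ is uniform on the unit sphere of $\R^l$ and $X$ is the maximum of $x_n$ on $K_0\cap H$. Splitting the functional $x_n$ orthogonally along $H$ and $N$ gives
\[
X^2=\frac1{1-\theta}-\frac\beta{1-\theta\beta},
\]
which tends to infinity as $\theta\uparrow1$. Hence the conditional probability of $|x_n|\leq2R$ tends to zero. The density of $F$ under $\mu_{l,\R^n}$ is at most $1/\EE\,[B^{1/2}]$, independently of $\theta$, so dominated convergence finishes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal T$ be the set of admissible triples that correspond to the inequalities in (a) and (b). It is a finite union of orbits of $\mathrm O(n)$. Let $\mathcal T_0$ consist of those of defect $n-l$. Since $i\neq l$ in (a), only sections from (b) occur in $\mathcal T_0$.

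We claim that there are $K_0$ of class $C^\infty_+$ and $\Phi_0\in\PP(K_0)$ with
\[
\int\Phi_0\,d\mu_{l,\R^n}>0\qquad\text{and}\qquad\int\Phi_0\,d\mu_\tau<0\quad\text{for all }\tau\in\mathcal T_0.
\]
If $l=1$ or $l=n\leq4$, then $\mathcal T_0$ is empty, and we take the unit ball and $\Phi_0=1$. If $2\leq l\leq n-1$, the claim is Lemma~\ref{lem:needle}. If $l=n\geq5$, it is Lemma~\ref{lem:cylinder}.

Now define
\[
\Phi(x,N)=\begin{cases}\Phi_0(x,N),&\dim N=n-l,\\ \Phi_0(x,N)-\|\Phi_0\|_\infty-1,&\dim N\neq n-l.\end{cases}
\]
By Lemma~\ref{lem:contains}, $\Phi\in\PP(K_0)$. Its integral is positive with respect to $\mu_{l,\R^n}$ and negative with respect to $\mu_\tau$ for every $\tau\in\mathcal T$. By continuity and compactness, these integrals are bounded away from zero. Theorem~\ref{thm:realization} provides the required bodies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
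In case (i), origin-symmetry gives $K\subseteq L$, and intrinsic volumes are monotone. In case (ii), the conclusion follows by integrating over $\Gr_k(\R^n)$ and applying Kubota's formula. Case (iii) is the affirmative part of Theorem~\ref{thm:BP}.

If none of the three cases occurs, the bodies of Theorem~\ref{thm:main} satisfy every hypothesis of the family, although $V_l(K)>V_l(L)$.
\end{proof}

\appendix

\section{Uniform equidistribution}\label{app}

We use McDiarmid's inequality~\cite{McDiarmid1989} in the following form. Let $Z$ be a function of finitely many independent random variables, and suppose that changing the $a$-th variable changes $Z$ by at most $c_a$. Then, for $t>0$,
\[
\mathbb P(|Z-\EE Z|\geq t)\leq2\exp\Big(-2t^2\Big/\sum_ac_a^2\Big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:equi}]
By uniform approximation, we may assume that $H_1$ and $H_2$ are smooth. Put $r=\eps^{1/2}$ and $R=\eps^{-1/8}$.

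Choose a smooth partition of unity $(\chi_a)$ on $M$, consisting of nonnegative even functions, with the following properties:
\begin{itemize}
\item each $\chi_a$ is supported in two antipodal balls of radius $r$;
\item each point lies in at most $C$ of the supports;
\item the first and second derivatives of $\chi_a$ are bounded by $C/r$ and $C/r^2$.
\end{itemize}
Let $\theta_a$ be independent and uniformly distributed in $[0,R]^d$, and set $\Theta=\sum_a\chi_a\theta_a$. Its first and second derivatives are bounded by $C\eps^{-5/8}$ and $C\eps^{-9/8}$, so $\Theta$ is $\eps$-slow for small $\eps$.

Fix $H\in\{H_1,H_2\}$ and consider the random variable
\[
Z_\tau=\int_\X H(x,N,Y(x))\,d\mu_\tau.
\]
At every $x\in M$, some $\chi_a(x)$ is at least $c$. Then $\chi_a(x)\theta_a$ is uniformly distributed in a cube of side at least $cR$. Its image in $\T^d$ is within total variation distance $C/R$ of the Haar measure, and adding the independent remaining terms of $Y(x)$ preserves this. Hence
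\begin{equation}\label{eq:mean}
\bigg|\EE Z_\tau-\int_\X\int_{\T^d}H\,dy\,d\mu_\tau\bigg|\leq\frac CR.
\end{equation}

Changing $\theta_a$ changes $Z_\tau$ by at most $c_a=2\|H\|_\infty\,\mu_\tau\{x\in\operatorname{supp}\chi_a\}$. We have $\sum_ac_a\leq C$ by bounded overlap, and $c_a\leq Cr$ by Lemma~\ref{lem:small}. Therefore
\begin{equation}\label{eq:tail}
\mathbb P\big(|Z_\tau-\EE Z_\tau|\geq\gamma/2\big)\leq2\exp\big(-c\gamma^2\eps^{-1/2}\big).
\end{equation}

Finally, write an admissible triple as $\tau=\vartheta\tau_0$, where $\vartheta\in\mathrm O(n)$ and $\tau_0$ belongs to a finite list. By Definition~\ref{def:mu}, $Z_{\vartheta\tau_0}$ is an integral over the fixed space of pairs $(F,u)$ belonging to $\tau_0$. In this integral, $x$, $N$, and the density depend smoothly on $\vartheta$. Since $Y$ has Lipschitz constant at most $C/\eps$, both $Z_{\vartheta\tau_0}$ and its expectation are Lipschitz functions of $\vartheta$ with constant at most $C/\eps$.

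Take an $\eps^2$-net in $\mathrm O(n)$ with at most $\eps^{-C}$ points. For small $\eps$, \eqref{eq:tail} and a union bound give a choice of the $\theta_a$ such that $|Z_\tau-\EE Z_\tau|<\gamma/2$ at all points of the net, for all $\tau_0$ and both functions $H$. For this choice, $|Z_\tau-\EE Z_\tau|\leq\gamma/2+C\eps$ for every admissible $\tau$. Together with \eqref{eq:mean}, this proves the lemma.
\end{proof}

\end{document}
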